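\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\card}[1]{\|#1\|}
\newcommand{\Th}{\ensuremath{\Theta_2^{\mathrm p}}}
\newcommand{\prob}[1]{\textup{\textsc{#1}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\flag}{\mathrm{flag}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\xx}{\mathbf{x}}

\title{Complexity of Stability versus Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is stable if no edge deletion changes its chromatic number, and critical if every edge deletion does. Frei, Hemaspaandra, and Rothe proved that recognizing stable graphs is complete for \Th, parallel access to NP. We show that it is already \Th-hard to tell the two extremes apart: for every $\varepsilon>0$, it is \Th-hard to distinguish critical graphs from $n$-vertex graphs whose chromatic number survives the deletion of any $n^{1-\varepsilon}$ vertices and edges. The bound cannot be made linear unless the polynomial hierarchy collapses. The same reduction shows that recognizing critical, vertex-critical, and unfrozen graphs is \Th-complete. This answers questions of Burjons et al.\ and of Frei et al. For the independence number and the vertex cover number, we also prove that distinguishing critical from stable graphs is \Th-hard. In particular, recognizing $\alpha$-critical graphs is \Th-complete.
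\end{abstract}

\section{Introduction}
We first explain the question and set up the terminology. We then review what is known and summarize our results.

\subsection{Motivation}
A registrar schedules exams by coloring a graph. The vertices are the exams, two exams are adjacent if some student takes both, and the colors are the time slots. She would like to save a slot and wonders whether it is worth negotiating over individual conflicts. In the best case, resolving any one conflict saves a slot. In the worst case, she could resolve hundreds of conflicts and cancel hundreds of exams without gaining anything.

It is known to be hard to decide whether some single conflict matters~\cite{FHR}. That result leaves room for an algorithm that can at least separate the best case from the worst. We show that this coarse task is just as hard. The main difficulty is to construct graphs in which every edge matters although the construction cannot know their chromatic number.

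\subsection{Notions and Notation}
Our terminology follows Frei et al.~\cite{FHR} where possible.

\subsubsection{Complexity Classes}
The class DP consists of the intersections of an NP set with a coNP set. The finite unions of DP sets form the Boolean hierarchy. The class \Th\ consists of the languages decidable in polynomial time with one round of parallel queries to an NP oracle. It contains the Boolean hierarchy and is closed under complement. All reductions are polynomial-time many-one reductions.

Let $\mathcal A$ and $\mathcal B$ be disjoint sets. We say that \emph{distinguishing $\mathcal A$ from $\mathcal B$ is \Th-hard} if, for every language in \Th, some polynomial-time function maps its members into $\mathcal A$ and its nonmembers into $\mathcal B$. Every set that contains one of $\mathcal A$ and $\mathcal B$ and is disjoint from the other is then \Th-hard. In statements of this kind we consider only graphs with at least one edge.

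\subsubsection{Graphs and Graph Numbers}
Graphs are finite and simple, and colorings are proper. We write $\card{M}$ for the size of a set $M$ and $G\cup H$ for the disjoint union of two graphs. The graph numbers $\chi$, $\alpha$, $\beta$, and $\omega$ are the chromatic number, the independence number, the vertex cover number, and the clique number. Recall that $\alpha(G)+\beta(G)=\card{V(G)}$.

\subsubsection{Stability and Criticality}
Let $\xi$ be a graph number. An edge or vertex is \emph{$\xi$-critical} if its deletion changes $\xi$, and \emph{$\xi$-stable} otherwise. A nonedge is \emph{$\xi$-frozen} if its insertion changes $\xi$, and \emph{$\xi$-unfrozen} otherwise. A graph is $\xi$-critical or $\xi$-stable if all its edges are, $\xi$-vertex-critical or $\xi$-vertex-stable if all its vertices are critical or stable, respectively, and $\xi$-unfrozen if all its nonedges are. A graph that is both stable and unfrozen is \emph{two-way stable}. We omit the prefix when $\xi=\chi$.

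A graph is \emph{$k$-robust} if deleting any set of at most $k$ vertices and edges preserves its chromatic number. For $k\ge1$, such a graph is stable and vertex-stable.

\subsubsection{Languages}
The sets of graphs with the properties above are called \prob{Criticality}, \prob{Stability}, \prob{Unfrozenness}, and so on, again with a prefix if $\xi\ne\chi$. All our hardness proofs start from the following result.

\begin{theorem}[Wagner~\cite{Wag87,Wag90}]\label{thm:wagner}
Deciding whether $\beta(G)$ is odd for a given graph $G$ is \Th-complete.
\end{theorem}

\subsection{Related Work}
Critical graphs have been studied since the work of Dirac~\cite{Dir}. Their complexity is understood when the graph number is fixed. Papadimitriou and Wolfe~\cite{PW} proved that minimal unsatisfiability is DP-complete. Building on this, Cai and Meyer~\cite{CM} obtained DP-completeness for vertex-critical graphs of any fixed chromatic number $k\ge4$, and Burjons et al.~\cite{BFHKW} did so for critical graphs.

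Less is known when the graph number is not fixed. Burjons et al.\ showed that \prob{Criticality} and \prob{VertexCriticality} are DP-hard and in \Th, and they left \Th-hardness open. They record the same two bounds for $\beta$-\prob{Criticality}, crediting Joret with the observation that DP-hardness follows from~\cite{PW}. They did prove that $\beta$-\prob{VertexCriticality} is \Th-complete, a result recently applied to the bondage problem by Hamada et al.~\cite{HMO}. Spakowski~\cite{Spa} met the same gap between DP and \Th\ for the domatic number.

The work closest to ours is that of Frei et al.~\cite{FHR}. They proved that \prob{Stability}, \prob{VertexStability}, and $\beta$-\prob{Stability} are \Th-complete [Thms.~7, 8, and~23 there]. For \prob{Unfrozenness}, they obtained \Th-completeness under the hypothesis that a certain unfreezing construction exists [Thm.~26]. Their hardness proof for \prob{TwoWayStability} [Thm.~29] is a reduction from \prob{Unfrozenness} and thus depends on that hypothesis too. Gurski et al.~\cite{GRW} later gave efficient algorithms for special graph classes.

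Several of our tools have earlier sources. Giving every constraint its own way of being the only violated one is the idea behind the reduction of Papadimitriou and Wolfe. Hadamard matrices were used to amplify hardness gaps for discrepancy by Charikar et al.~\cite{CNN}. We also use a parity contradiction on a cycle in the manner of Tseitin~\cite{Tse}, the construction of Haj\'os~\cite{Haj}, and the classical vertex splitting for $\alpha$-critical graphs~\cite[Chapter~12]{LP}. Our notion of a peaked system resembles Lov\'asz's description of maximal lattice-free convex sets~\cite{Lov}. We prove all the properties of these tools that we need.

\subsection{Contribution}
Our main result [Thm.~\ref{thm:main}] strengthens the \Th-hardness of \prob{Stability} and \prob{VertexStability} to the separation of critical from $n^{1-\varepsilon}$-robust graphs. This is essentially the widest possible gap [Prop.~\ref{pro:tight}]. For $\beta$ and $\alpha$, we separate critical from stable graphs [Thm.~\ref{thm:beta}]; here we make no claim about deleting several edges. Table~\ref{tab} lists the consequences.

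We also show that every graph can be turned into a critical graph in polynomial time while its graph number changes by a known amount [Thms.~\ref{thm:make-chi} and~\ref{thm:make-beta}]. Computing $\chi$ or $\alpha$ thus remains NP-hard on graphs promised to be critical, and the hypothesis of Frei et al.\ is true.

\begin{table}[ht]
\centering\small
\caption{Previous and new bounds. All listed problems lie in \Th.}\label{tab}
\medskip
\begin{tabular}{llll}
\toprule
& Problem & Previously & This paper\\
\midrule
$\chi$ & (Vertex-)stability & \Th-complete & critical vs.\ $n^{1-\varepsilon}$-robust is \Th-hard [Thm.~\ref{thm:main}]\\
& (Vertex-)criticality & DP-hard & \Th-complete [Cor.~\ref{cor:crit}]\\
& Unfrozenness & conditional & \Th-complete [Thm.~\ref{thm:unfrozen}]\\
& Two-way stability & via unfrozenness & \Th-complete [Thm.~\ref{thm:twoway}]\\
\midrule
$\alpha,\beta$ & Stability & \Th-complete & critical vs.\ stable is \Th-hard [Thm.~\ref{thm:beta}]\\
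& Criticality & DP-hard & \Th-complete, even for degree $\le3$ [Cor.~\ref{cor:beta}]\\
\bottomrule
\end{tabular}
\end{table}

\section{Basic Observations}
The following standard facts are proved in Appendix~\ref{app:obs}. We also use without mention that deleting one edge or vertex lowers $\chi$ by at most one.

\begin{observation}\label{obs:implies}
A critical graph without isolated vertices is vertex-critical. A vertex-critical graph is unfrozen.
\end{observation}

\begin{observation}\label{obs:link}
Let $P$ be a critical graph with $\chi(P)=k$, let $ab$ be an edge of $P$, and let $T=P-ab$.
\begin{enumerate}
\item We have $\chi(T)=k-1$, and every $(k-1)$-coloring of $T$ gives $a$ and $b$ the same color.
\item Some $k$-coloring of $T$ gives $a$ and $b$ different colors.
\item For every edge $e$ of $T$, some $(k-1)$-coloring of $T-e$ gives $a$ and $b$ different colors.
\end{enumerate}
\end{observation}

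\begin{observation}\label{obs:alpha}
An edge $e$ of $G$ is $\beta$-critical if and only if it is $\alpha$-critical, that is, if and only if $G-e$ has an independent set of size $\alpha(G)+1$. Such a set contains both endpoints of $e$.
\end{observation}

\section{Connections between Programs and Min-Max Systems}\label{sec:systems}
Our reductions for $\chi$ and $\beta$ pass through the same intermediate problem. A \emph{form} is an affine function with coefficients in $\{-1,0,1\}$ and an integer constant term, which is encoded in unary.

A \emph{program} $\Pi$ has variables ranging over $\{0,1\}$ and equations $E=0$, where each $E$ is a form. It also has an \emph{objective} $O$, which is a sum of distinct variables, and a \emph{flag variable} $\tau$ that does not occur in $O$. We require that the equations have a solution and that all solutions minimizing $O$ agree on $\tau$. The minimum is denoted by $\opt(\Pi)$ and this value of $\tau$ by $\flag(\Pi)$. Our algorithms never need to check these two requirements. The next lemma uses routine encodings, which are given in Appendix~\ref{app:programs}.

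\begin{lemma}\label{lem:programs}
Given a graph $G$, we can construct in polynomial time
\begin{enumerate}
\item programs with flag $1$ and with optima $\chi(G)$, $\beta(G)$, $\lceil\beta(G)/2\rceil$, and $\lfloor\beta(G)/2\rfloor$, respectively, and
\item a program with optimum $\beta(G)$ and flag $\beta(G)\bmod2$.
\end{enumerate}
\end{lemma}

A \emph{system} $\LL$ is a list of $m\ge2$ forms $L_1,\dots,L_m$ whose variables range over $D=\{-2,-1,\dots,5\}$. Every variable must occur in at least one form. The \emph{value} of the system is
\[
\val(\LL)=\min_{t}\max_j L_j(t).
\]
A point $t$ attaining the minimum is \emph{optimal}. A point is \emph{inner} if all its coordinates lie in $\{0,1,2,3\}$. We are interested in two opposite kinds of systems.
\begin{itemize}
\item A point $t$ \emph{peaks at $j$} if $L_j(t)=\val(\LL)$ and $L_k(t)\le\val(\LL)-1$ for all $k\ne j$. The system is \emph{peaked} if, for every $j$, some inner point peaks at $j$.
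\item The system is \emph{flat} if every optimal point $t$ satisfies $L_j(t)=\val(\LL)$ for all $j$.
\end{itemize}
Peaked systems will give us critical graphs, and flat systems will give us $\beta$-stable graphs.

\begin{lemma}\label{lem:system}
Given a program $\Pi$, we can construct in polynomial time a system $\LL$ with $\val(\LL)=\opt(\Pi)+\flag(\Pi)$ that is peaked if $\flag(\Pi)=1$ and flat if $\flag(\Pi)=0$.
\end{lemma}

\begin{proof}
Let $\Pi$ have $n$ variables, and write $\opt$ and $\flag$ for its two values. We proceed in three steps.

\medskip\noindent\textbf{Enlarging the domain.}
For every variable $x$, add variables $x',x'',x'''$ and the equations
\[
x'-x=0,\qquad x''-x=0,\qquad x'''-x-x'-x''=0.
\]
Let all variables range over $D$. The new equations force $3x=x'''\in D$ and hence $x\in\{0,1\}$. Thus the solutions over $D$ correspond to the solutions of $\Pi$, and all of them are inner.

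Let $E_1,\dots,E_\mu$ be the forms of all old and new equations. Call a vector $\xx\in D^{4n}$ \emph{feasible} if it satisfies all equations, and \emph{best} if in addition $O(\xx)=\opt$. We have $\opt\le n$, and $O(\xx)\ge-2n$ for every $\xx\in D^{4n}$.

\medskip\noindent\textbf{Removing the equations.}
Let $M$ be the least power of two with $M-1\ge\mu(3n+1)^2$. Let $(h_{kd})$ be Sylvester's $M\times M$ Hadamard matrix, which has entries $\pm1$ and orthogonal columns. Every vector $v$ satisfies $\sum_k(\sum_dh_{kd}v_d)^2=M\sum_dv_d^2$. So if $v$ is an integer vector with at least $z$ nonzero entries, then $|\sum_dh_{kd}v_d|\ge\sqrt z$ for some $k$.

Take $M$ disjoint copies $\xx^1,\dots,\xx^M$ of the variables. For all $c,k\in\{1,\dots,M\}$, $i\in\{1,\dots,\mu\}$, and $s\in\{-1,1\}$, let
\[
F_{c,i,k,s}=O(\xx^c)+s\sum_{d\ne c}h_{kd}E_i(\xx^d).
\]
This is a form because its summands use different copies. Taking $v_c=0$ and $v_d=E_i(\xx^d)$ for $d\neq c$ shows the following: if at least $z$ copies other than $\xx^c$ violate equation $i$, then
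\begin{equation}\label{eq:had}
\max_{k,s}F_{c,i,k,s}\ge O(\xx^c)+\sqrt z.
\end{equation}

If all copies are best, then all these forms equal $\opt$. We claim that otherwise one of them is at least $\opt+1$. There are three cases.
\begin{itemize}
\item If all copies are feasible and $\xx^c$ is not best, then $F_{c,i,k,s}=O(\xx^c)\ge\opt+1$.
\item If $\xx^c$ is feasible and some other copy is not, then $O(\xx^c)\ge\opt$, and \eqref{eq:had} applies with $z=1$.
\item If no copy is feasible, then some equation is violated by at least $(M-1)/\mu\ge(3n+1)^2$ of the copies $\xx^2,\dots,\xx^M$. Now \eqref{eq:had} with $c=1$ gives a form of value at least $-2n+3n+1\ge\opt+1$.
\end{itemize}

\noindent\textbf{Breaking the tie.}
Enumerate the forms just constructed as $F_1,\dots,F_N$, ending with one that has $c=1$. Then $F_N$ does not contain the flag variable $\tau^1$ of the first copy. Take new variables $y_1,\dots,y_N$ and let
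\[
g_k=y_k-y_{k+1}\quad\text{for }k<N,\qquad g_N=y_N+y_1-\tau^1.
\]
The system $\LL$ consists of the $2N$ forms $F_k+g_k$ and $F_k-g_k$. It has polynomial size, every variable occurs in it, and its maximum at any point is $\max_k(F_k+|g_k|)$.

If some copy is not best, this maximum is at least $\opt+1$ by the claim. If all copies are best, it equals $\opt+\max_k|g_k|$, and $\sum_kg_k=2y_1-\flag$. For $\flag=1$ this sum is odd, so some $g_k$ is nonzero. In all cases, the maximum is at least $\opt+\flag$.

Suppose that $\flag=0$. Best copies together with $y=0$ show that $\val(\LL)=\opt$. At any optimal point, all copies must be best and all $g_k$ must vanish. Hence $\LL$ is flat.

Suppose that $\flag=1$, and fix $k$. Choose best copies, and set $y_1=\dots=y_k=1$ and $y_{k+1}=\dots=y_N=0$. Then $g_k=1$ and all other $g_{k'}$ vanish. At this inner point, $F_k+g_k=\opt+1$ and all other forms are at most $\opt$. Replacing each $y_i$ by $1-y_i$ negates all $g_{k'}$ and so does the same for $F_k-g_k$. Hence $\val(\LL)=\opt+1$ and $\LL$ is peaked.
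\end{proof}

To turn a system into a graph, we write each variable as a sum of seven new \emph{bits} minus $2$. The \emph{literals} of a bit $b$ are $b$ and $\bar b=1-b$, and a literal is true if it has value $1$. Under an assignment $\sigma$ to the bits, the forms become
\begin{equation}\label{eq:bits}
L_j(\sigma)=a_j+\sum_{\lambda\in\Lambda_j}\sigma(\lambda)
\end{equation}
for integers $a_j$ and sets of literals $\Lambda_j$. Each $\Lambda_j$ contains at most one literal of each bit, and each bit has a literal in some $\Lambda_j$. The assignments represent exactly the points over $D$, so we may speak of optimal and peaking assignments. We denote the number of bits by $\nu$.

An inner coordinate is represented by at least two ones and at least two zeros, which may be placed anywhere among its seven bits. This gives the following.

\begin{observation}\label{obs:free}
Let $\LL$ be peaked. For every $j$ and any values prescribed for at most two bits, some assignment with these values peaks at $j$.
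\end{observation}

\section{Stability and Criticality for Colorability}\label{sec:chi}
This section proves our main theorem. In its statement, $n$ is the number of vertices of the graph in question.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon\in(0,1)$, it is \Th-hard to distinguish
\begin{itemize}
\item graphs that are critical, vertex-critical, and unfrozen from
\item graphs that are $n^{1-\varepsilon}$-robust and have a frozen nonedge.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:crit}
\prob{Criticality} and \prob{VertexCriticality} are \Th-complete.
\end{corollary}

For the upper bounds, ask in parallel whether $\chi(G')\le k$, for every $k\le\card{V(G)}$ and every graph $G'$ that equals $G$ or arises from it by one deletion or one edge insertion. The answers decide all problems on $\chi$ in Table~\ref{tab}, and the same argument works for $\beta$. The lower bounds in the corollary follow from Theorem~\ref{thm:main}, whose proof rests on the next lemma.

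\begin{lemma}\label{lem:chi}
Given a system $\LL$, we can compute in polynomial time an integer $\rho_0$ and, for any $\rho\ge\rho_0$ given in unary, a graph $X$ of minimum degree at least $2$ with $\chi(X)=\rho+\val(\LL)\geq 4$. If $\LL$ is peaked, then $X$ is critical.
\end{lemma}

\begin{proof}
Write $\LL$ as in \eqref{eq:bits} and abbreviate its value by $\val$. Put $r_j=\rho+a_j-2\card{\Lambda_j}$, and let $\rho_0$ be the least natural number $\rho$ for which $r_j>3\nu$ for all $j$.

\medskip\noindent\textbf{Construction.}
For each bit $b$, take a cycle $b_0b_1b_2b_3b_4$, called a \emph{pentagon}, and let
\[
S(b)=\{b_0,b_2,b_3\},\qquad S(\bar b)=\{b_1,b_2,b_3,b_4\}.
\]
Let $S_j=\bigcup_{\lambda\in\Lambda_j}S(\lambda)$. Insert a \emph{cross edge} between any two vertices that lie in different pentagons and in a common set $S_j$. Finally, for each $j$, add a clique $C_j$ on $r_j$ new vertices and make all of them adjacent to all of $S_j$. This graph $X$ has minimum degree at least $2$ and contains a clique of size $4$.

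\medskip\noindent\textbf{Lower bound on $\chi(X)$.}
Consider any coloring of $X$. Both $S(b)$ and $S(\bar b)$ contain the edge $b_2b_3$ and so receive at least two colors. Suppose that $S(\bar b)$ receives only two. Then $b_1$ and $b_4$ have the colors of $b_3$ and $b_2$, respectively. Their neighbor $b_0$ needs a third color, so $S(b)$ receives three.

Set $\sigma(b)=1$ if $S(b)$ receives three colors, and $\sigma(b)=0$ otherwise. Then every $S(\lambda)$ receives at least $2+\sigma(\lambda)$ colors. For fixed $j$, the sets $C_j$ and $S(\lambda)$ with $\lambda\in\Lambda_j$ are pairwise completely adjacent. The number of colors is therefore at least
\[
r_j+\sum_{\lambda\in\Lambda_j}\bigl(2+\sigma(\lambda)\bigr)=\rho+L_j(\sigma).
\]
This holds for every $j$, so $\chi(X)\ge\rho+\val$.

\medskip\noindent\textbf{Upper bound on $\chi(X)$.}
Given a coloring of the pentagon vertices, define the \emph{load} of $j$ as $r_j$ plus the number of colors on $S_j$. Suppose that the coloring uses at most $3\nu$ colors and that all loads are at most $k$. Then $k>3\nu$, and the coloring extends to a $k$-coloring of $X$: each $C_j$ takes colors that are missing from $S_j$, and different cliques do not interact.

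A \emph{standard coloring} for an assignment $\sigma$ is obtained as follows. In the pentagon of $b$, choose an \emph{apex}. This is $b_0$ if $\sigma(b)=1$, and any one of $b_1,\dots,b_4$ if $\sigma(b)=0$. Give the apex a color of its own and color the remaining path with two further colors. Use disjoint sets of colors for different pentagons.

If the apex is $b_0$, then $S(b)$ receives three colors and $S(\bar b)$ two. Otherwise $b_0$ shares its color with $b_2$ or $b_3$, so $S(b)$ receives two colors and $S(\bar b)$ three. Thus $S(\lambda)$ receives exactly $2+\sigma(\lambda)$ colors, and the load of $j$ is $\rho+L_j(\sigma)$. An optimal $\sigma$ gives $\chi(X)\le\rho+\val$.

\medskip\noindent\textbf{Criticality.}
Let $\LL$ be peaked and let $k=\rho+\val-1$. For each edge $e$, we construct a $k$-coloring of $X-e$. We always begin with a standard coloring for an assignment that peaks at some $j$. Then $j$ has load $k+1$, all other loads are at most $k$, and exactly $r_j-1$ of the $k$ colors are missing from $S_j$. By Observation~\ref{obs:free}, we may prescribe the values of two bits. In particular, we may prescribe the apexes of two pentagons.
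\begin{enumerate}
\item \emph{The edge $e$ lies in the pentagon of $b$.} Choose $j$ such that $\Lambda_j$ contains a literal of $b$, and make this literal true. Without $e$, the pentagon is a path. Recolor it with two of its three colors. The load of $j$ drops to $k$ and no load increases, so the coloring extends.

\item \emph{The edge $e=xy$ is a cross edge.} Choose $j$ with $x,y\in S_j$, and make $x$ and $y$ apexes. Give $y$ the color of $x$. No third vertex has this color, so the result is proper once $e$ is deleted. Merging the two colors lowers the load of $j$ and raises no load. Again the coloring extends.

\item \emph{The edge $e$ lies in $C_j$.} Start from an assignment peaking at $j$. The $r_j-1$ missing colors suffice for $C_j-e$. The other cliques are colored as before.

\item \emph{The edge $e=xw$ has $x\in S_j$ and $w\in C_j$.} Start from an assignment peaking at $j$, and make $x$ an apex. Color $C_j-w$ with the $r_j-1$ missing colors, and give $w$ the color of $x$, which occurs nowhere else on $S_j$. The other cliques are colored as before.
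\end{enumerate}
These cases cover all edges of $X$.
\end{proof}

Apply Lemmas~\ref{lem:system} and~\ref{lem:chi} to the program with optimum $\chi(G)$ and flag $1$. With $f(G)=X$ and $g(G)=\rho_0+1$, and using Observation~\ref{obs:implies}, we obtain the following.

\begin{theorem}\label{thm:make-chi}
There are polynomial-time computable functions $f$ and $g$ such that, for every graph $G$, the graph $f(G)$ is critical, vertex-critical, and unfrozen, and $\chi(f(G))=\chi(G)+g(G)$.
\end{theorem}

We now have critical graphs whose chromatic numbers are hard to compute. To prove the main theorem, we compare two of them by an iterated Haj\'os construction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:wagner} and closure under complement, it suffices to map a graph $G$ to a graph $H$ of the first kind if $\beta(G)$ is even, and of the second kind if $\beta(G)$ is odd.

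Apply Lemmas~\ref{lem:system} and~\ref{lem:chi}, with a common $\rho$, to the programs with flag $1$ and optima $\lceil\beta(G)/2\rceil$ and $\lfloor\beta(G)/2\rfloor$. This yields critical graphs $P$ and $Q$ of minimum degree at least $2$. With $q=\chi(Q)\ge4$, we have $\chi(P)=q$ if $\beta(G)$ is even and $\chi(P)=q+1$ if it is odd.

Delete one edge from each of $P$ and $Q$, and call its endpoints the \emph{terminals}. Let $P'$ and $Q'$ be the resulting graphs. Put $s=\card{V(P)}+\card{V(Q)}$ and $N=(2s)^{\lceil1/\varepsilon\rceil}$. Take vertices $z_0,\dots,z_{2N}$. For each $i\in\{1,\dots,2N\}$, add a \emph{link} with terminals $z_{i-1}$ and $z_i$ whose other vertices are new. Link $i$ is a copy of $P'$ if $i$ is odd and of $Q'$ if $i$ is even. Finally, add the edge $z_0z_{2N}$.

This graph $H$ has no isolated vertices, and it has $n\le Ns$ vertices. Since $N^\varepsilon\ge2s$, we have $n^{1-\varepsilon}\le N^{1-\varepsilon}s\le N/2$. Links meet only in terminals, so we may color them separately and then permute colors to match the terminals. We use Observation~\ref{obs:link} throughout.

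First let $\beta(G)$ be even. A $(q-1)$-coloring of $H$ would give the two terminals of every link the same color. Then $z_0$ and $z_{2N}$ would have the same color, which is impossible. So $\chi(H)\ge q$. If we delete the edge $z_0z_{2N}$, we can give all $z_i$ the same color and use $q-1$ colors in total. If we delete an edge of link $i$, we can give $z_0,\dots,z_{i-1}$ one color and $z_i,\dots,z_{2N}$ another, and again $q-1$ colors suffice. Hence $H$ is critical. By Observation~\ref{obs:implies}, it is also vertex-critical and unfrozen.

Now let $\beta(G)$ be odd. Give $z_0$ and $z_1$ one color and all other $z_i$ a second color. Only link $2$, a copy of $Q'$, has differently colored terminals, so this extends to a $q$-coloring of $H$. On the other hand, the $N$ odd links are pairwise vertex-disjoint, and each has chromatic number $q$. Deleting fewer than $N$ vertices and edges leaves one of them intact. Thus $\chi(H)=q$ and $H$ is $n^{1-\varepsilon}$-robust. Inserting the nonedge $z_0z_1$ creates a copy of $P$, which needs $q+1$ colors, so this nonedge is frozen.
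\end{proof}

A linear amount of robustness would bound the chromatic number, and this limits how far Theorem~\ref{thm:main} can be improved. The short proof is in Appendix~\ref{app:tight}.

\begin{proposition}\label{pro:tight}
If, for some fixed $\delta>0$, distinguishing vertex-critical from $\lceil\delta n\rceil$-robust graphs is \Th-hard, then the polynomial hierarchy collapses.
\end{proposition}

\section{The Complexity of $\beta$-Stability and $\beta$-Criticality}\label{sec:beta}
We turn to the vertex cover number. By Observation~\ref{obs:alpha}, the results of this section hold for the independence number as well.

\begin{theorem}\label{thm:beta}
Distinguishing $\beta$-critical from $\beta$-stable graphs is \Th-hard.
\end{theorem}

\begin{corollary}\label{cor:beta}
$\beta$-\prob{Criticality} is \Th-complete, even for graphs of maximum degree at most $3$.
\end{corollary}

The degree reduction for the corollary is carried out in Appendix~\ref{app:degree}. Theorem~\ref{thm:beta} is a consequence of the following counterpart of Lemma~\ref{lem:chi}, which makes use of both kinds of systems.

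\begin{lemma}\label{lem:beta}
Given a system $\LL$, we can compute in polynomial time a graph $Y$ with at least one edge and an integer $B$ such that $\beta(Y)=B+\val(\LL)$. The graph $Y$ is $\beta$-critical if $\LL$ is peaked, and $\beta$-stable if $\LL$ is flat.
\end{lemma}

\begin{proof}
Write $\LL$ as in \eqref{eq:bits}. Adding the same integer to all $a_j$ shifts the value by that integer and preserves being peaked or flat. We may therefore assume that $a_j\ge2$ for all $j$. Put $r_j=a_j+\card{\Lambda_j}$ and $W=\max_jr_j$. Then $\val=\val(\LL)$ satisfies $2\le\val\le W$.

\medskip\noindent\textbf{Construction.}
The \emph{base vertices} of $Y$ are the $2\nu$ literals and a set $Z$ of $W$ further vertices. The two literals of each bit are adjacent. For each $j$, add a \emph{grid} with the vertices $(j,h,c)$, where $h\in\{1,\dots,r_j\}$ and $c\in\Lambda_j\cup Z$. A \emph{row} of grid $j$ consists of its vertices with a fixed $h$. Its \emph{column $c$} consists of its vertices with a fixed $c$ together with the base vertex $c$. Make every row and every column a clique. There are no other edges.

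Let $A=\nu+W+\sum_jr_j$. We will show that $\alpha(Y)=A-\val$, which determines $B$. Given a set of vertices, we call a column \emph{free} if its base vertex is not in the set.

\medskip\noindent\textbf{Lower bound on $\alpha(Y)$.}
A \emph{base set} for an assignment $\sigma$ and a \emph{level} $\ell\in\{0,\dots,W\}$ consists of the true literals and all but $\ell$ vertices of $Z$. It is independent and has size $\nu+W-\ell$. The number of columns of grid $j$ that it leaves free is
\begin{equation}\label{eq:free}
r_j-L_j(\sigma)+\ell.
\end{equation}
If at least $r_j$ columns are free, we can \emph{fill} grid $j$ by adding one vertex from each row, using distinct free columns. For an optimal $\sigma$ and $\ell=\val$, all grids can be filled. This gives an independent set of size $A-\val$.

\medskip\noindent\textbf{Upper bound on $\alpha(Y)$.}
Let $I$ be independent. Let $u$ be the number of bits with neither literal in $I$, let $\ell=\card{Z\setminus I}$, and let $d_j$ be the number of rows of grid $j$ that $I$ misses. Then $\card I=A-u-\ell-\sum_kd_k$.

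Let $\sigma$ be any assignment that makes all literals in $I$ true. Let $u_j\le u$ be the number of true literals in $\Lambda_j\setminus I$. Grid $j$ has $r_j-L_j(\sigma)+\ell+u_j$ free columns, and its $r_j-d_j$ vertices in $I$ lie in distinct free columns. Hence $\ell+d_j\ge L_j(\sigma)-u_j$, and so
\begin{equation}\label{eq:loss}
A-\card I\ \ge\ L_j(\sigma)+(u-u_j)+\sum_{k\ne j}d_k\qquad\text{for every }j.
\end{equation}
In particular, $\card I\le A-\val$.

\medskip\noindent\textbf{Criticality.}
Let $\LL$ be peaked. For each edge $e$, we construct an independent set of size $A-\val+1$ in $Y-e$. We start from a base set for a peaking assignment, chosen by Observation~\ref{obs:free}, and count free columns by \eqref{eq:free}.
\begin{enumerate}
\item \emph{The edge $e$ joins two literals.} One of them, say $\lambda$, lies in some $\Lambda_j$. Take a base set of level $\val$ for an assignment that peaks at $j$ and makes $\lambda$ true. Add the other endpoint of $e$. It is not in $\Lambda_j$, so grid $j$ keeps its $r_j$ free columns. Every other grid $k$ had at least $r_k+1$ free columns and loses at most one. Fill all grids.

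\item \emph{The edge $e$ joins $(j,h,c)$ and $(j,h,c')$.} Choose any $k\ne j$. Take a base set of level $\val$ for an assignment peaking at $k$ such that columns $c$ and $c'$ are free. This is possible because it prescribes at most two distinct bits and $\val\ge2$. Grid $j$ has at least $r_j+1$ free columns. Add both endpoints of $e$, and add one vertex from each of the other $r_j-1$ rows, using distinct further free columns. Fill the other grids.

\item \emph{The edge $e$ joins $(j,h,c)$ and $(j,h',c)$.} Take a base set of level $\val-1\ge1$ for an assignment peaking at $j$ such that column $c$ is free. Every other grid can be filled, and grid $j$ has $r_j-1$ free columns. Add both endpoints of $e$, and match the remaining $r_j-2$ rows with the remaining $r_j-2$ free columns.

\item \emph{The edge $e$ joins $(j,h,c)$ and $c$.} Take a base set of level $\val-1<W$ that contains $c$, for an assignment peaking at $j$. Fill the other grids. Add $(j,h,c)$, and match the remaining $r_j-1$ rows with the $r_j-1$ free columns.
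\end{enumerate}
In each case, the set has size $A-\val+1$ and spans no edge other than $e$.

\medskip\noindent\textbf{Stability.}
Let $\LL$ be flat. We first show that every maximum independent set $I$ meets every row and every column. For such a set, the left side of \eqref{eq:loss} is $\val$. Every assignment $\sigma$ that makes the literals in $I$ true is therefore optimal, and flatness gives $L_j(\sigma)=\val$ for all $j$. By \eqref{eq:loss} and $m\ge2$, we obtain $u_j=u$ and $d_j=0$ for all $j$.

If some bit had neither literal in $I$, we could choose $\sigma$ so that the true literal of this bit is not in $\Lambda_1$. This would give $u_1<u$. Hence $u=0$ and $\ell=\val$. Grid $j$ thus has exactly $r_j$ free columns and $r_j$ vertices in $I$, so $I$ meets all its rows and all its free columns. The other columns are met in their base vertices.

Now let $e$ be any edge. We can name its endpoints $v$ and $w$ such that some row or column $K$ contains $v$ but not $w$. If $e$ lies in a row, take the column of $v$. If $e$ lies in a column, let $v$ be a grid vertex and take its row. If $e$ joins two literals, let $v$ be one that lies in some $\Lambda_j$ and take its column in grid $j$.

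Suppose that $Y-e$ has an independent set $J$ of size $\alpha(Y)+1$. Then $v,w\in J$, and $J\setminus\{v\}$ is a maximum independent set of $Y$. It contains a vertex of $K$, which is a neighbor of $v$ other than $w$. This contradicts the independence of $J$ in $Y-e$. So $e$ is $\beta$-stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Given $G$, apply Lemmas~\ref{lem:system} and~\ref{lem:beta} to the program with flag $\beta(G)\bmod2$. The resulting graph is $\beta$-critical if $\beta(G)$ is odd and $\beta$-stable if $\beta(G)$ is even. Theorem~\ref{thm:wagner} completes the proof.
\end{proof}

Using instead the program with optimum $\beta(G)$ and flag $1$, we get the analogue of Theorem~\ref{thm:make-chi}.

\begin{theorem}\label{thm:make-beta}
There are polynomial-time computable functions $f$ and $g$ such that, for every graph $G$, the graph $f(G)$ is $\beta$-critical and $\beta(f(G))=\beta(G)+g(G)$.
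\end{theorem}

Passing to complement graphs translates Theorem~\ref{thm:beta} to the clique number. It is \Th-hard to distinguish graphs in which every edge insertion increases $\omega$ from graphs in which none does.

\section{Unfrozenness}
Frei et al.~\cite[Thm.~26]{FHR} assume a polynomial-time construction that makes any graph unfrozen and changes its chromatic number by a polynomial-time computable amount. Theorem~\ref{thm:make-chi} provides such a construction. Their conclusion also follows directly from our main theorem.

\begin{theorem}\label{thm:unfrozen}
\prob{Unfrozenness} is \Th-complete.
\end{theorem}

\begin{proof}
Membership was shown in Section~\ref{sec:chi}. In Theorem~\ref{thm:main}, the graphs of the first kind are unfrozen and those of the second kind are not.
\end{proof}

\section{Two-Way Stability}
The reduction $H\mapsto H\cup H$ of Frei et al.~\cite[Thm.~29]{FHR} now gives an unconditional result. We include the argument for completeness.

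\begin{theorem}\label{thm:twoway}
\prob{TwoWayStability} is \Th-complete.
\end{theorem}

\begin{proof}
Membership was shown in Section~\ref{sec:chi}. Let $H$ be a graph produced in the proof of Theorem~\ref{thm:main}, so that $\chi(H)\ge2$. The graph $H\cup H$ is stable because every edge deletion leaves one copy intact. A nonedge between the copies is unfrozen, since we can permute the colors on one copy. A nonedge inside a copy is frozen in $H\cup H$ exactly if it is frozen in $H$. Thus $H\cup H$ is two-way stable if and only if $H$ is unfrozen.
\end{proof}

\appendix

\section{Proofs of Observations~\ref{obs:implies}, \ref{obs:link}, and~\ref{obs:alpha}}\label{app:obs}
\begin{proof}[Proof of Observation~\ref{obs:implies}]
If $v$ is an endpoint of a critical edge $e$, then $\chi(G-v)\le\chi(G-e)<\chi(G)$. This proves the first statement. For the second, let $uv$ be a nonedge. Color $G-u$ with $\chi(G)-1$ colors and give $u$ a new color. This is a $\chi(G)$-coloring of $G$ with the edge $uv$ added.
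\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:link}]
Criticality gives $\chi(T)=k-1$. A $(k-1)$-coloring of $T$ that separates $a$ and $b$ would also color $P$, which is impossible. For the second item, take a $k$-coloring of $P$. For the third, take a $(k-1)$-coloring of $P-e$, which still contains the edge $ab$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:alpha}]
The sum $\alpha+\beta$ is the number of vertices, which deleting $e$ does not change. An independent set of $G-e$ that misses an endpoint of $e$ is independent in $G$. So any independent set of $G-e$ larger than $\alpha(G)$ contains both endpoints and has size exactly $\alpha(G)+1$.
\end{proof}

\section{Proof of Lemma~\ref{lem:programs}}\label{app:programs}
For Vertex Cover, take variables $x_v,p_v,q_v$ for each vertex $v$, a variable $s_e$ for each edge $e=uv$, and a variable $\pi$. The equations are
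\[
x_u+x_v-s_e=1,\qquad p_v=q_v,\qquad \sum_vx_v=\pi+\sum_v(p_v+q_v).
\]
In every solution, the $x_v$ describe a vertex cover $C$, and we have $\pi=\card C\bmod2$ and $\sum_vp_v=\lfloor\card C/2\rfloor$. Every vertex cover arises from some solution. The objective $\sum_vx_v$ with flag variable $\pi$ gives the program in the second item.

To obtain flag $1$, use instead a new flag variable $\tau$ with the equation $\tau=1$. The objectives $\sum_vx_v$, $\pi+\sum_vp_v$, and $\sum_vp_v$ then have the optima $\beta(G)$, $\lceil\beta(G)/2\rceil$, and $\lfloor\beta(G)/2\rfloor$.

For Colorability, let $c$ range over $\{1,\dots,\card{V(G)}\}$. For all vertices $v$, edges $e=uv$, and colors $c$, take the equations
\[
\sum_cx_{v,c}=1,\qquad x_{u,c}+x_{v,c}+s_{e,c}=1,\qquad x_{v,c}+s_{v,c}=w_c,
\]
and again add $\tau=1$. The solutions describe the colorings of $G$, where $w_c=1$ is forced exactly for the colors in use. The objective $\sum_cw_c$ thus has optimum $\chi(G)$.\qed

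\section{Proof of Proposition~\ref{pro:tight}}\label{app:tight}
Let $H$ be a $\lceil\delta n\rceil$-robust graph on $n\ge1$ vertices. The smallest color class of an optimal coloring has at most $n/\chi(H)$ vertices, and deleting it lowers the chromatic number. Hence $n/\chi(H)>\delta n$, that is, $\chi(H)<1/\delta$.

Let $v_1$ denote the first vertex of the input graph, and consider the set
\[
\mathcal T=\bigcup_{1\le k\le1/\delta}\{H\mid\chi(H)\le k\text{ and }\chi(H-v_1)\ge k\}.
\]
It contains all $\lceil\delta n\rceil$-robust graphs with an edge and no vertex-critical graph. Under the assumption of the proposition, it is therefore \Th-hard. But $\mathcal T$ is a union of constantly many DP sets, so it lies in a fixed level of the Boolean hierarchy. That hierarchy is contained in \Th\ and thus collapses to this level. By Kadin's theorem~\cite{Kad}, a collapse of the Boolean hierarchy implies a collapse of the polynomial hierarchy.\qed

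\section{Proof of Corollary~\ref{cor:beta}}\label{app:degree}
Membership in \Th\ was noted in Section~\ref{sec:chi}, and hardness for general graphs follows from Theorem~\ref{thm:beta}. It remains to lower the degrees.

Let $v$ be a vertex of $G$, and partition its neighbors into sets $N'$ and $N''$. Obtain $G'$ by replacing $v$ with a path $v'wv''$, where $v'$ is adjacent to $N'$ and $v''$ to $N''$. We claim that $\alpha(G')=\alpha(G)+1$, even if a part is empty. Given an independent set of $G$, replace $v$ by $v'$ and $v''$ if it contains $v$, and add $w$ otherwise. Conversely, given an independent set of $G'$, replace $v'$ and $v''$ by $v$ if it contains both. Otherwise it has at most one vertex on the path, which we remove.

Splitting commutes with deleting an edge of $G$. Each such edge is therefore $\beta$-critical in $G'$ exactly if it is in $G$. In particular, if $G'$ is $\beta$-critical, then so is $G$.

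Now suppose that $G$ is $\beta$-critical and that both parts are nonempty. Pick $x\in N''$ and an independent set $J$ of size $\alpha(G)+1$ in $G-vx$. Then $v\in J$, and replacing $v$ by $v'$ and $w$ gives an independent set of size $\alpha(G')+1$ in $G'-v'w$. So $v'w$ is $\beta$-critical, and by symmetry so is $v''w$. Hence $G'$ is $\beta$-critical.

Splitting a vertex of degree at least $4$ with $\card{N'}=2$ lowers $\sum_v\max\{\deg(v)-3,0\}$ by one. After polynomially many splits, we reach a graph of maximum degree at most $3$ that is $\beta$-critical if and only if $G$ is.\qed

\end{document}
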